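# The Decomposition Theorem for Hoffman colorings by double counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Decomposition Theorem of Abiad, Bosma and van Veluw describes the colorings that attain Hoffman's eigenvalue bound on the chromatic number. Its proof uses weighted quotient matrices, tight interlacing, and a lemma on matrices with two eigenvalues. We replace all three by one double count: among the subgraphs induced by two of the $k$ color classes, each edge lies in exactly one and each vertex in exactly $k-1$. The only tool is the Rayleigh principle, and Hoffman's bound is proved along the way.

## 1. Introduction

Graphs are finite and simple, and a *coloring* is a partition of the vertex set into independent sets. Write $\lambda(G)$ for the largest and $-\nu(G)$ for the smallest eigenvalue of the adjacency matrix of $G$. Hoffman's bound [11] says that every graph with an edge satisfies

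$$\lambda(G)\le(\chi(G)-1)\,\nu(G).$$

Such a graph is *Hoffman colorable* if equality holds, and its optimal colorings are then *Hoffman colorings*. As in [2], a disconnected graph is also required to have the same values of $\lambda$, $\nu$ and $\chi$ on all its components. By the Perron–Frobenius theorem, a Hoffman colorable graph $G$ then has a positive eigenvector, and every positive eigenvector belongs to $\lambda(G)$.

The main theorem of Abiad, Bosma and van Veluw is the following.

**Theorem 1 (Decomposition Theorem [2, Theorem 3.3]).** *Let $G$ be Hoffman colorable, with Hoffman coloring $V_1,\dots,V_k$ and positive eigenvector $x$. Let $C\subseteq\{1,\dots,k\}$ have size $c\ge2$, and let $H$ be the subgraph induced on $\bigcup_{i\in C}V_i$. Then:*

- (i) *$H$ is Hoffman colorable, with Hoffman coloring $(V_i)_{i\in C}$;*
- (ii) *$\lambda(H)=\frac{c-1}{k-1}\,\lambda(G)$;*
- (iii) *the restriction $x|_H$ is a positive eigenvector of $H$, with eigenvalue $\lambda(H)$;*
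- (iv) *$\nu(H)=\nu(G)$.*

### Previous results

In a Hoffman coloring of a regular graph, every vertex has exactly $\nu(G)$ neighbors of each color other than its own; see Blokhuis, Brouwer and Haemers [5, Proposition 2.3]. For general graphs, Abiad [1, Proposition 5.3(i)] proved that a Hoffman coloring is a weight-regular partition, using Fiol's weighted form [9] of Haemers' interlacing method [10].

Abiad, Bosma and van Veluw [2, Theorem 3.1] determined the intersection numbers of this partition and deduced Theorem 1. They used it to classify the Hoffman colorable cone graphs and line graphs. In 2026, De Bruyn and van Veluw [8] extended the line graph classification to all connected graphs with smallest eigenvalue at least $-2$, quoting Theorem 1 from [2]. The proof in [2] is the only earlier proof of Theorem 1 that I know of.

### What is new

The contribution is the proof in Section 2. It establishes all four assertions, including the condition on the components of $H$. It uses no result from [1] or [2], and it does not assume Hoffman's bound. Section 3 compares it with the earlier proof. Section 4 recovers [2, Theorem 3.1] and gives two extensions to colorings that do not attain Hoffman's bound.

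The individual devices have precedents:

- Nikiforov [12] proved Hoffman's bound by summing Rayleigh inequalities over a different family of test vectors.
- Cioabă, Elzinga and Gregory [6, Theorem 2.1] summed Rayleigh inequalities over an edge decomposition to bound the smallest eigenvalue, and characterized equality. Lemma 2 below applies the same principle to the largest eigenvalue and the decomposition given by a coloring.
- For the normalized Laplacian, equality in the analogous bound was studied by Coutinho, Grandsire and Passos [7] and by Beers and Mulas [3, 4]. Beers and Mulas use signed test functions supported on two color classes, and [3, Corollary 3.14] shows that equality survives the deletion of color classes.

## 2. The proof

We use the Rayleigh principle in the following form.

> **(R)** If $M$ is a real symmetric matrix whose eigenvalues are at most $t$, then $y^{\mathsf T}My\le t\|y\|^2$ for every vector $y$, with equality only if $My=ty$.

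Indeed, in an orthonormal eigenbasis with eigenvalues $\mu_r$, the difference of the two sides is $\sum_r(t-\mu_r)y_r^2$.

We also recall two standard facts, with their proofs.

**(a)** If $K$ is an induced subgraph of $G$, then $\nu(K)\le\nu(G)$. Extend an eigenvector of $K$ for $-\nu(K)$ by zeros, and apply (R) to the negative of the adjacency matrix of $G$. In particular, $\nu(G)\ge\nu(K_2)=1$ if $G$ has an edge.

**(b)** If $K$ is bipartite, then $\lambda(K)=\nu(K)$. Changing signs on one side turns an eigenvector for $\mu$ into an eigenvector for $-\mu$.

**Lemma 2.** *Let $G$ be any graph with a coloring $V_1,\dots,V_k$, where $k\ge2$. Let $x$ be an eigenvector for $\lambda(G)$, and put $\nu=\nu(G)$. Then $\lambda(G)\le(k-1)\nu$. If equality holds, then*

$$\sum_{v\in V_j,\ v\sim u}x_v=\nu\,x_u\qquad\text{for every color }j\text{ and every vertex }u\notin V_j.\tag{1}$$

*Proof.* Let $A$ be the adjacency matrix of $G$. For $i\ne j$, let $G_{ij}$ be the subgraph induced on $V_i\cup V_j$, let $A_{ij}$ be its adjacency matrix, and let $x_{ij}$ be the restriction of $x$ to it. By (b) and (a), $\lambda(G_{ij})=\nu(G_{ij})\le\nu$.

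Every edge of $G$ lies in exactly one of the graphs $G_{ij}$ with $i<j$, and every vertex lies in exactly $k-1$ of them. So by (R),

$$\lambda(G)\|x\|^2=x^{\mathsf T}Ax=\sum_{i<j}x_{ij}^{\mathsf T}A_{ij}x_{ij}\ \le\ \sum_{i<j}\nu\|x_{ij}\|^2=(k-1)\nu\|x\|^2.\tag{2}$$

If equality holds, it holds in every term, and (R) gives $A_{ij}x_{ij}=\nu x_{ij}$ for all $i\neq j$. The coordinate of this equation at $u\in V_i$ is (1). ∎

*Proof of Theorem 1.* Put $\nu=\nu(G)>0$. By hypothesis $\lambda(G)=(k-1)\nu$, so (1) holds. For a vertex $u$ of $H$, sum (1) over the $c-1$ colors in $C$ other than the color of $u$. This shows that $x|_H$ is an eigenvector of $H$ with eigenvalue $(c-1)\nu$.

Let $K$ be $H$ or any component of $H$. Since $x|_K\ne0$, the positive number $(c-1)\nu$ is an eigenvalue of $K$. In particular, $K$ has an edge. Apply Lemma 2 to an optimal coloring of $K$, and then use $\chi(K)\le c$ and $\nu(K)\le\nu$:

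$$(c-1)\nu\ \le\ \lambda(K)\ \le\ (\chi(K)-1)\,\nu(K)\ \le\ (c-1)\,\nu(K)\ \le\ (c-1)\nu.$$

Equality holds throughout, so

$$\lambda(K)=(c-1)\nu,\qquad \nu(K)=\nu,\qquad \chi(K)=c.$$

These equations hold for $H$ and for each of its components, which proves (i). Taking $K=H$ gives (iii) and (iv), and also (ii) because $\nu=\lambda(G)/(k-1)$. ∎

## 3. Comparison with the earlier proof

Both proofs pass through equation (1), and reaching it is the main work. In [2] this takes four steps:

1. Form the $k\times k$ quotient matrix $B$ weighted by the positive eigenvector, and apply the interlacing theorem.
2. Determine the whole spectrum of $B$ from its trace, and conclude that the interlacing is tight.
3. Apply the theorem on tight interlacing to conclude that the partition is weight-regular.
4. Prove by spectral decomposition that a nonnegative symmetric matrix with zero diagonal and this spectrum has all off-diagonal entries equal to $\nu$ [2, Lemma 3.2].

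Line (2) and its equality case replace all four steps. No quotient matrix is formed, and the constant $\nu$ in (1) needs no separate identification. All that remains of interlacing is the one-line fact (a).

The final step, summing (1) over colors and comparing with Hoffman's bound for the subgraph, follows [2]. Here it is arranged as a single chain of inequalities. The chain also handles the components of $H$, and it identifies $\lambda(H)$ without a second use of the Perron–Frobenius theorem. That theorem serves only to supply the vector $x$ in the statement.

## 4. Further consequences of the double count

Nothing in this section is needed for Theorem 1.

### Weight-regularity

Given a positive eigenvector $x$, a partition $V_1,\dots,V_k$ is *weight-regular* if, for $u\in V_i$, the number $x_u^{-1}\sum_{v\in V_j,\,v\sim u}x_v$ depends only on $i$ and $j$. It is then denoted $b^*_{ij}$.

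**Corollary 3 ([2, Theorem 3.1]).** *A Hoffman coloring is weight-regular, with $b^*_{ij}=\nu(G)$ for all $i\ne j$. The restrictions of $x$ to the color classes all have the same norm.*

*Proof.* The first assertion is (1), together with $b^*_{ii}=0$. For $i\ne j$, multiply (1) by $x_u$ and sum over $u\in V_i$:

$$\nu(G)\sum_{u\in V_i}x_u^2=\sum_{u\in V_i,\ v\in V_j,\ u\sim v}x_ux_v.$$

The right side is symmetric in $i$ and $j$, and $\nu(G)>0$. ∎

### The exact hypothesis for (ii) and (iii)

The proof of Lemma 2 uses the number $\nu$ only through the inequalities $\lambda(G_{ij})\le\nu$. The lemma therefore holds, with the same proof, when $\nu$ is replaced by any common upper bound for the numbers $\lambda(G_{ij})$.

**Proposition 4.** *Let $G$ have a positive eigenvector $x$ for $\lambda(G)$, and let $V_1,\dots,V_k$ be any coloring with $k\ge2$. Put $\beta=\max_{i<j}\lambda(G_{ij})$. Then*

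$$\lambda(G)\le(k-1)\beta\le(k-1)\nu(G).$$

*Assertions (ii) and (iii) of Theorem 1 hold for every $C$ of size at least two if and only if $\lambda(G)=(k-1)\beta$.*

*Proof.* The first inequality is Lemma 2 with $\beta$ in place of $\nu$. The second follows from (a) and (b).

Suppose $\lambda(G)=(k-1)\beta$. Then (1) holds with $\beta$ in place of $\nu$, and summing over colors shows that $x|_H$ is an eigenvector of $H$ for $(c-1)\beta$. The same form of the lemma, applied to $H$ with the coloring $(V_i)_{i\in C}$, gives $\lambda(H)\le(c-1)\beta$. So $\lambda(H)=(c-1)\beta$, which proves (ii) and (iii).

Conversely, (ii) with $c=2$ says that $\lambda(G_{ij})=\lambda(G)/(k-1)$ for all $i\ne j$. ∎

This hypothesis is strictly weaker than being a Hoffman coloring, even for optimal colorings. Color the 9-cycle by residues modulo 3. Each $G_{ij}$ is a matching, so $\beta=1$ and $\lambda=2=(k-1)\beta$. But $\nu=2\cos(\pi/9)>1$, so Hoffman's bound is not attained.

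### Near equality

If a coloring nearly attains Hoffman's bound, then (1) nearly holds.

**Proposition 5.** *In the setting of Lemma 2, let $\|x\|=1$ and $\delta=(k-1)\nu-\lambda(G)$. Then*

$$\sum_{j=1}^k\ \sum_{u\notin V_j}\Big(\nu x_u-\sum_{v\in V_j,\ v\sim u}x_v\Big)^2\le2\nu\delta.$$

*Proof.* Put $P_{ij}=\nu I-A_{ij}$. The left side equals $\sum_{i<j}\|P_{ij}x_{ij}\|^2$. By (a) and (b), the eigenvalues of $P_{ij}$ lie in $[0,2\nu]$, so $\|P_{ij}x_{ij}\|^2\le2\nu\,x_{ij}^{\mathsf T}P_{ij}x_{ij}$. The equalities in (2) give $\sum_{i<j}x_{ij}^{\mathsf T}P_{ij}x_{ij}=\delta$. ∎
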